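# Tails of subcritical branching processes with immigration, without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ have the stationary law of a subcritical Galton–Watson process with immigration. We give one explicit function $T$, built from the immigration and offspring tails, and prove that $\mathbb P(X>x)\sim T(x)$ outside a set of logarithmic density zero whenever one of the two tails is heavier than every Weibull tail. No regularity or comparability of the tails is assumed. For tails of Weibull order $\beta<1$ the exceptional set has upper logarithmic density at most $\beta$, and this is sharp. We also characterise the stationary laws that are regularly varying, dominatedly varying or strong subexponential, and we find the exact asymptotics in the whole strong subexponential class. The results settle the open problem of Foss and Miyazawa.

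## 1. Introduction

Let $A,B_1,B_2,\dots$ be independent nonnegative integer-valued random variables, with the $B_i$ distributed as $B$. Throughout we assume that

$$0<b:=\mathbb EB<1,\qquad 0<\mathbb E\log(1+A)<\infty,\qquad A,B\text{ are not both bounded}.\tag{1}$$

The branching process $(X_n)$ with offspring $B$ and immigration $A$ then has a unique stationary law [7], the solution of

$$X\overset d=A+\sum_{i=1}^XB_i .$$

We write $\bar F,\bar A,\bar B$ for the tails of $X,A,B$, and $f\lesssim g$ for $\limsup_{x\to\infty}f(x)/g(x)\le1$. A tail $G$ is

- *long-tailed* ($\mathcal L$) if $G(x+1)\sim G(x)$;
- *dominatedly varying* ($\mathcal D$) if $G(x/2)=O(G(x))$;
- *intermediate regularly varying* ($\mathcal{IRV}$) if $\lim_{\lambda\downarrow1}\liminf_{x\to\infty}G(\lambda x)/G(x)=1$;
- *strong subexponential* ($\mathcal S^*$) if it is integrable and $\int_0^xG(y)G(x-y)\,dy\sim2G(x)\int_0^\infty G$.

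We say that a function belongs to a class if it is asymptotically equivalent to a tail in that class.

### Previous results

Basrak, Kulik and Palmowski [2] found the asymptotics of $\bar F$ for regularly varying tails with a restricted range of indices. See [1] for second-order processes.

The most general result I know is that of Foss and Miyazawa [6]. They assume that $\bar A/G\to c_1$ and $\bar B/G\to c_2$, with $c_1+c_2>0$, for one tail $G\in\mathcal L\cap\mathcal D$. They also impose a continuity condition on $c\mapsto\sum_kG(c^kx)$ and, if $\mathbb EA=\infty$, further conditions on $B$. They prove

$$\bar F(x)\sim\Big(c_1+\frac{c_2\,\mathbb EA}{1-b}\Big)\sum_{k\ge0}G(b^{-k}x),\qquad\text{with }0\cdot\infty=0.\tag{2}$$

For general $G\in\mathcal S^*$, such as lognormal or Weibull tails, they obtain only a lower bound. They ask whether (2) is the only possible asymptotics in $\mathcal L\cap\mathcal D$, and they state a conjecture for a boundary example of index one. Tails of that boundary form were later studied by Zhao [14], as reported in [10]. The critical case $b=1$, which is not treated here, is studied in [8, 10].

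For *arbitrary* heavy tails, the results I know concern convolutions and random sums, and they identify only a lower limit of the ratio of tails (Rudin [13], Foss and Korshunov [4]).

### New results

Put $\rho=1/b$ and

$$\mu(x)=\frac{\mathbb E\min(A,x)}{1-b},\qquad T(x)=\sum_{k\ge0}\Big[\bar A(\rho^kx)+\mu(x)\bar B(\rho^kx)\Big].$$

The upper logarithmic density of a set $\mathcal E$ is $\limsup_{Y\to\infty}(\log Y)^{-1}\int_{\mathcal E\cap[1,Y]}dx/x$.

**Theorem 1 (arbitrary laws).** *Under (1) alone, for every $\varepsilon>0$, as $Y\to\infty$,*

$$\frac1{\log Y}\int_1^Y\mathbf 1\Big\{\Big|\frac{\bar F(x)}{T(x)}-1\Big|>\varepsilon\Big\}\frac{dx}x\le\frac{\log\log(1/T(Y))}{\log Y}+o(1).\tag{3}$$

*Let $\beta$ be the upper limit of the right side. There is a set $\mathcal E$ of upper logarithmic density at most $\beta$ such that*

$$\mathbb P(X>x)\sim T(x)\qquad(x\to\infty,\ x\notin\mathcal E).$$

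*For every $\beta\in(0,1)$, this bound on the density is best possible.*

In particular, $\mathcal E$ has logarithmic density zero if, for each $\delta>0$, we have $\bar A(x)+\bar B(x)\ge e^{-x^\delta}$ for large $x$. The laws may be lacunary, the two tails may be incomparable, and $\mathbb EA$ may be infinite.

The next two theorems hold at every level $x$. They are necessary and sufficient criteria, like the Pakes–Veraverbeke theorem with Korshunov's converse [12] for the Lindley equation.

**Theorem 2 (power-like tails).** *$\bar F\in\mathcal D$ if and only if $T\in\mathcal D$. In that case, for every $\lambda>1$,*

$$\lambda^{-1}T(\lambda x)\lesssim\bar F(x)\lesssim\lambda T(x/\lambda).\tag{4}$$

*Moreover, $\bar F\in\mathcal{IRV}$ if and only if $T\in\mathcal{IRV}$, and then $\bar F\sim T$. In particular, for each $\alpha\ge0$, $\bar F$ is regularly varying with index $-\alpha$ if and only if $T$ is.*

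Let $\tau_x=\inf\{n\ge0:X_n\le x\}$, and let $w_x(y)=\mathbb E_y\tau_x$ be the mean descent time from $X_0=y$.

**Theorem 3 (strong subexponential tails).** *Let $\mathbb EA<\infty$, $\mu=\mathbb EA/(1-b)$ and $H=\bar A+\mu\bar B$. Then $\bar F\in\mathcal S^*$ if and only if $T\in\mathcal S^*$, and both hold if $H\in\mathcal S^*$. When $T\in\mathcal S^*$,*

$$\bar F(x)\sim\mathbb Ew_x(A)+\mu\,\mathbb Ew_x(B),\tag{5}$$

*and the following statements hold.*

*(a) If $H(\lambda x)=o(H(x))$ for all $\lambda>1$, then $\bar F\sim H$. This covers lognormal tails and Weibull tails of every order less than one.*

*(b) Suppose $\sigma^2=\operatorname{Var}B<\infty$. Let $\zeta$ be standard normal and $\sigma_k^2=\sigma^2(1-b^k)/(b(1-b))$. Then*

$$\bar F(x)\sim\sum_{k\ge0}\mathbb E\Big[H\big(\rho^k(x+\sigma_k\sqrt x\,\zeta)\big);\ |\zeta|\le\log x\Big].$$

Section 8 shows that (2) can fail in $\mathcal L\cap\mathcal D$ in two different ways, which answers the question in [6]. It also confirms the conjecture made there.

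**Method.** A last-exit formula of Kac type reduces $\bar F(x)$ to one upcrossing of the level $x$. We show that this upcrossing is made by one big summand whenever $-\log\bar F$ satisfies a growth condition *at that level*. Riesz's rising sun lemma shows that most levels qualify. This use of growth lemmas is borrowed from value distribution theory (see, for example, [9]). Concave minorants of $-\log\bar F$ are a familiar tool for heavy tails; compare [4].

## 2. Notation and descent times

The letter $C$ denotes constants that may depend on the laws and on fixed parameters. Inequalities involving $x$ are meant for large $x$.

Let $N(r)=\#\{k\ge0:\rho^k<r\}$. Thus $N(r)=0$ for $r\le1$ and $N(r)=\lceil\log_\rho r\rceil$ for $r>1$. Set

$$U_\xi(x)=\sum_{k\ge0}\mathbb P(\xi>\rho^kx)=\mathbb EN(\xi/x),\qquad\nu_x=\mathbb P(A\in\cdot)+\mu(x)\mathbb P(B\in\cdot).$$

Then $T(x)=U_A(x)+\mu(x)U_B(x)>0$. By (1) and concavity of $\mu(\cdot)$,

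$$U_A(x)\to0,\qquad xU_B(x)\le C\,\mathbb E[B;B>x]\to0,\qquad\mu(x)\le\frac xz\mu(z)\quad(z\le x).\tag{6}$$

So $T(x)\to0$. For $y\ge x$ we have $\mu(y)\le\mu(x)+y\bar A(x)/(1-b)$, and (6) gives $\sup_{y\ge x}T(y)\sim T(x)$. Hence $T$ is equivalent to a tail.

For $1/\rho<\lambda<\rho$ define

$$T_\lambda(x)=\nu_x(x,\infty)+\sum_{k\ge1}\nu_x(\lambda\rho^kx,\infty)=\int_{y>x}\max\{1,N(y/(\lambda x))\}\,\nu_x(dy).$$

This is nonincreasing in $\lambda$. Also $T_1=T$ and $T/2\le T_\lambda\le2T$.

The function $w_x$ vanishes on $[0,x]$ and is at least $1$ above $x$. It is nondecreasing, by the usual monotone coupling.

**Lemma 1.** *(i) $w_x(y)\sim\log_\rho(y/x)$ as $x\to\infty$ and $y/x\to\infty$.*

*(ii) If $\rho^j>L>1$, then $w_x(y)=\sum_{k=0}^{j-1}\mathbb P_y(X_k>x)+o(1)$ uniformly in $x<y\le Lx$.*

*(iii) For each $\lambda>1$, uniformly in $y>x$,*

$$(1-o(1))\max\{1,N(y/(\lambda x))\}\le w_x(y)\le(1+o(1))N(\lambda y/x).$$

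*Proof.* Under $\mathbb P_y$, the variable $X_k$ is a sum of $y$ i.i.d. variables of mean $b^k$ and an immigration term whose law does not depend on $y$. That term has a finite logarithmic moment, by Jensen's inequality and induction. So, for fixed $k$ and $y\to\infty$,

$$X_k/y\to b^k\text{ in probability, and }\log(1+X_k/y)\text{ is uniformly integrable}.\tag{7}$$

Let $f(y)=\log^+(y/(bx))$. Uniformly in $y>x$,

$$\mathbb E_yf(X_1)-f(y)\le\mathbb E_y\log\max(X_1/y,b)=-\log\rho+o(1).$$

Optional stopping gives

$$w_x(y)\le(1+o(1))\big(1+\log_\rho(y/x)\big).\tag{8}$$

For $0<c<b$, Chernoff's bound gives $\mathbb P(B_1+\dots+B_n<cn)\le e^{-\theta n}$ for some $\theta>0$. Therefore, outside an event of probability at most $\sum_{i\ge0}\exp(-\theta xc^{-i})=o(1)$, we have $X_k\ge c^ky$ for all $k$ with $c^ky>x$. Hence $w_x(y)\ge(1-o(1))\log_{1/c}(y/x)$. Letting $c\uparrow b$ and using (8) proves (i).

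In (ii), (7) and (8) give

$$\mathbb E_y(\tau_x-j)^+\le\mathbb E_yw_x(X_j)\le C\,\mathbb E_y[\log(1+LX_j/y);X_j>y/L]\to0.$$

Also $X_0>X_1>\dots>X_j$ with probability tending to one. So $\mathbb P_y(\tau_x>k)=\mathbb P_y(X_k>x)+o(1)$ for $k<j$, which proves (ii).

By (7), the $k$th term in (ii) is $1-o(1)$ if $b^ky>\lambda x$, and $o(1)$ if $b^ky\le x/\lambda$. This gives (iii) for bounded $y/x$. Part (i) gives it when $y/x\to\infty$. ∎

## 3. Two bounds valid for all laws

Write $\xi_0=A$ and $\xi_i=B_i$ for $i\geq1$, and put

$$V_n=\sum_{i=0}^n\xi_i,\qquad M_n=\max_{0\le i\le n}\xi_i.$$

Let $X$ be independent of the $\xi_i$, so that $V_X\overset d=X$.

For the stationary chain, decomposing by the last visit to $[0,x]$ gives

$$\bar F(x)=\sum_{k=1}^n\mathbb P(X_0\le x,\ X_1,\dots,X_k>x)+\mathbb P(\tau_x>n).$$

The last term tends to zero as $n\to\infty$, since $\tau_x<\infty$ almost surely by (8). Thus

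$$\bar F(x)=\mathbb E[w_x(V_X);X\le x].\tag{9}$$

We also need two elementary facts. First, since $b<1$, the law of large numbers gives

$$\sup_{n\le x}\mathbb P(V_n>x)\to0.\tag{10}$$

Second, let $V=\zeta_0+\dots+\zeta_n$, where the $\zeta_i\in[0,x]$ are independent and $\sum_{i\ge1}\mathbb E\zeta_i\le x$. Then

$$\mathbb E[V;V>x]\le3x\,\mathbb P(V>x).\tag{11}$$

Indeed, the first partial sum exceeding $x$ is at most $2x$, and the remaining sum has conditional mean at most $x$.

Put $m(x)=\mathbb E[X;X\le x]$ and $W(x)=\int w_x\,d\nu_x$. By Lemma 1(iii),

$$T_\lambda\lesssim W\lesssim T_{1/\lambda}\qquad(1<\lambda<\rho).\tag{12}$$

**Lemma 2.** *We have $m(x)\le\mu(x)$ and $W\lesssim\bar F$. In particular, $T(x)\le3\bar F(x)$ for large $x$.*

*Proof.* By stationarity,

$$m(x)+x\bar F(x)=\mathbb E\min(V_X,x)\le\mathbb E\min(A,x)+bm(x)+x\bar F(x).$$

This gives $m(x)\le\mu(x)$.

Next let $V'=\sum_{i=0}^X\min(\xi_i,x)$. Then $V'\le\min(V_X,x)+V'\mathbf 1\{V'>x\}$. Take expectations on $\{X\le x\}$ and apply (11):

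$$\mathbb P(X\le x)\,\mathbb E\min(A,x)+m(x)\,\mathbb E\min(B,x)\le m(x)+4x\bar F(x).$$

Hence $m(x)\ge(1-o(1))\mu(x)-Cx\bar F(x)$.

For $n\le x$, the disjoint events on which exactly one summand exceeds $x$ give

$$\mathbb Ew_x(V_n)\ge\big(1-\bar A(x)-x\bar B(x)\big)\big(\mathbb Ew_x(A)+n\,\mathbb Ew_x(B)\big).$$

Insert this in (9). Since $\mathbb Ew_x(B)\le CU_B(x)=o(1/x)$, we obtain $\bar F\ge(1-o(1))W-o(\bar F)$. The last assertion follows from (12) and $T_\lambda\ge T/2$. ∎

For $x/2\le z\le x$, let

$$p(x,z)=\mathbb P(X\le x,\ M_X\le z,\ V_X>x).$$

This is the probability of an upcrossing of $x$ with no summand above $z$.

**Lemma 3.** *For $1<\lambda<\rho$ there is $\eta\in(0,1]$ such that, uniformly in $z\in[x/2,x]$,*

$$\bar F(x)\le(1+o(1))\frac xzT_{1/\lambda}(z)+Cp(x,z)+Cx\bar F(\eta x)U_B(z).\tag{13}$$

*Also, for $n\le x$,*

$$\mathbb Ew_x(V_n)\le C\big[\mathbb P(V_n>x)+U_A(x)+nU_B(x)\big].\tag{14}$$

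*Proof.* Let $n\le x$. Conditioning on $M_n\le z$ keeps the summands independent and does not increase their means. Since $w_x(v)\le C(v/x)\mathbf 1\{v>x\}$, (11) yields

$$\mathbb Ew_x(V_n)\le C\,\mathbb P(M_n\le z,V_n>x)+\sum_{i=0}^n\mathbb E[w_x(V_n);\xi_i>z].\tag{15}$$

The variable $V_n-\xi_i$ is independent of $\xi_i$ and stochastically smaller than $V_n$. So it suffices to bound $\mathbb Ew_x(y+V_n)$ for $y>z$.

Take $\eta=\min\{1,(\sqrt\lambda-1)/2\}$. By Lemma 1,

$$w_x(y+r)\le CN(y/z)\big(1+\log(1+r/x)\big)\qquad(r\ge0).$$

If $r\le\eta x$, then $y+r\le\sqrt\lambda\,y$, and so $w_x(y+r)\le(1+o(1))N(\lambda y/z)$.

The variables $\log(1+V_n/x)$, with $n\le x$ and $x\ge1$, are uniformly integrable. Together with (10) at the level $\eta x$, this gives

$$\mathbb Ew_x(y+V_n)\le\begin{cases}(1+o(1))N(\lambda y/z),&n\le\eta x,\\ CN(y/z),&n\le x.\end{cases}$$

With $z=x$, the second bound and (15) give (14). For (13), average (15) over $n=X\le x$, and use $m(x)\le(x/z)\mu(z)$, $\bar F(\eta x)\to0$ and $\mathbb E[X;\eta x<X\le x]\le x\bar F(\eta x)$. ∎

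## 4. One big jump at a given level

We now bound $p(x,z)$ in two regimes. For $r>0$, let

$$\bar F_r(x)=\sup_{0<s\le1}s^r\bar F(sx).$$

**Lemma 4.** *For fixed $r>0$, $\kappa\in(1,2]$ and $\lambda\in(1,\rho)$,*

$$\bar F(x)\le(\kappa+o(1))T_{1/\lambda}(x/\kappa)+o(\bar F_r(x)).$$

*Proof.* Use (13) with $z=x/\kappa$. By (6), its last term is $o(\bar F(\eta x))=o(\bar F_r(x))$. To bound $p(x,z)$, put $j=r+1$ and $\delta=1/(2j)$, and fix $0<\varepsilon\le1-1/\kappa$. There are three cases.

*Case $\varepsilon x<X\le x$.* By (10), the contribution is $o(\bar F(\varepsilon x))$.

*Case $X\le\varepsilon x$ and $M_X>\delta x$.* One summand lies in $(\delta x,z]$, and the others add up to more than $\varepsilon x$. By (10) and Lemma 2, the contribution is $o(1)\,\nu_x(\delta x,\infty)$. Moreover, $\nu_x(\delta x,\infty)\le T(\delta x)/\delta\le3\bar F(\delta x)/\delta$.

*Case $X=n\le\varepsilon x$ and $M_n\le\delta x$.* Here $\sum_{i=1}^nB_i\mathbf 1\{B_i\le\delta x\}>x/2$. By Chernoff's inequality, independent variables in $[0,d]$ with total mean at most $n$ have sum at least $u$ with probability at most $(en/u)^{u/d}$. So the conditional probability is at most $(2en/x)^j$. Finally,

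$$\mathbb E[(X/x)^j;X\le\varepsilon x]\le j\int_0^\varepsilon s^r\bar F(sx)\,ds\le j\varepsilon\bar F_r(x).$$

Thus $\limsup p(x,z)/\bar F_r(x)\le(2e)^jj\varepsilon$, and $\varepsilon$ is arbitrarily small. ∎

Each of $A,B,X$ has tail at most $C_0\bar F$, where $C_0=1/\mathbb P(X\ge1)$. In particular $Q(y):=-\log\bar F(y)$ is finite for all $y$. Fix $y_*\ge1$ with $Q(y_*)\ge1$.

**Lemma 5.** *For each $\gamma\in(0,1)$ there is $R$ with the following property. Put*

$$\ell=\log x,\qquad h=\frac x{Q(x)\ell^2},\qquad z=x-\frac x{Q(x)\sqrt\ell}.$$

*Let $x\to\infty$ through levels satisfying*

$$Q(y)\ge Q(x)(y/x)^\gamma\quad(y_*\le y\le x),\qquad Q(h)\ge R\ell.\tag{16}$$

*Then $\bar F(z)\le(1+o(1))T_{1/\lambda}(z)$ for each $\lambda\in(1,\rho)$.*

*Proof.* Choose $c$ with $\max(b,\gamma)<c<1$, and let $R=3/(1-c)$. Write

$$Q=Q(x),\qquad\theta=Q/x,\qquad\Delta=x-z,\qquad\varphi(y)=Q\cdot(y/x)^\gamma.$$

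For large $x$ we have $h\ge y_*$, by the second condition in (16). Also $\theta\ge1/x$ and $\theta h=\ell^{-2}$. We have $\theta y\le\varphi(y)$ on $[0,x]$, and $\bar F(y)\le e^{-\varphi(y)}$ on $[h,x]$. We shall show that $p(x,z)=o(e^{-Q})$.

*Step 1: moment bounds.* For $\xi\in\{A,B,X\}$ and $v>0$,

$$\mathbb P(h<\xi\le x,\ e^{\varphi(\xi)}>v)\le C_0\min\{\bar F(h),1/v\}.$$

Integrating against $cv^{c-1}dv$ gives

$$\mathbb E[e^{c\varphi(\xi)};h<\xi\le x]\le\frac{C_0}{1-c}\bar F(h)^{1-c}=O(x^{-3}).\tag{17}$$

Let $s_n=\sum_{i=0}^n\xi_i\mathbf 1\{\xi_i\le h\}$. The inequality $e^u\le1+ue^u$ gives

$$\mathbb Ee^{as_n}\le\exp(ah+nba\,e^{ah})\qquad(a>0).\tag{18}$$

*Step 2: no summand exceeds $h$.* Fix $\omega\in(1,c/b)$. By (18) with $a=\omega\theta$,

$$\mathbb P(M_n\le h,V_n>x)\le2e^{-\omega Q}e^{c\theta n}.$$

By (17), $\mathbb E[e^{c\theta X};X\le x]=O(1)$. So this case contributes $O(e^{-\omega Q})=o(e^{-Q})$.

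*Step 3: a largest summand $\xi_i$ lies in $(h,z]$.* Condition on the other summands. Let $s$ be the sum of those that are at most $h$, and let $y_1,\dots,y_k\in(h,z]$ be the remaining ones. If $V_n>x$, then $s+\sum y_j>\Delta$ and

$$\xi_i\ge v:=\max\Big\{h,\ x-s-\sum y_j,\ y_1,\dots,y_k\Big\}\in[h,x].$$

We have $\mathbb P(\xi_i\ge v,\ \xi_i>h)\le C_0e^{-\varphi(v)}$. Since $\varphi$ is concave and $y_j\varphi'(v)\le y_j\varphi'(y_j)=\gamma\varphi(y_j)$,

$$Q-\theta s\le\varphi\Big(v+\sum y_j\Big)\le\varphi(v)+\gamma\sum\varphi(y_j).$$

Define $g(y)=e^{\theta y}$ on $[0,h]$, $g(y)=e^{\gamma\varphi(y)}$ on $(h,x]$, and $g(y)=0$ for $y>x$. We have proved that

$$\mathbb P(h<M_n\le z,V_n>x)\le C_0e^{-Q}J_n,\qquad J_n:=\sum_{i=0}^n\mathbb E\Big[\prod_{j\ne i}g(\xi_j);\ V_n-\xi_i>\Delta\Big].$$

By (17), for large $x$,

$$\mathbb Eg(A)\le2,\qquad\mathbb Eg(B)\le1+b\theta e^{\theta h}+O(x^{-3})\le e^{c\theta}.$$

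Thus $J_n\le2(x+1)e^{c\theta n}$ for $n\le x$, and (17) gives $\mathbb E[J_X;h<X\le x]=O(x^{-2})$.

Now let $n\le h$, so that $e^{c\theta n}\le2$. By (17), the part of $J_n$ in which some $\xi_j$ with $j\ne i$ exceeds $h$ is $O(x^2\cdot x^{-3})$. By (18) and $\theta\le1/h$, the remaining part is at most

$$(x+1)\,\mathbb E[e^{\theta s_n};s_n>\Delta]\le(x+1)e^{-\Delta/h}\,\mathbb Ee^{2s_n/h}\le Cxe^{-\ell^{3/2}}.$$

Hence $\mathbb E[J_X;X\le x]\to0$, and $p(x,z)=o(\bar F(x))$.

*Step 4: conclusion.* We have $z/x\to1$ and

$$\bar F(x)\le\bar F(z)\le e^{-\theta z}=\bar F(x)e^{1/\sqrt\ell}.$$

Also $x\bar F(\eta x)\le x\bar F(h)\to0$, and $U_B(z)\le CT(z)\le C\bar F(z)$ by Lemma 2. The lemma now follows from (13). ∎

## 5. Proof of Theorem 1

We use the following form of the rising sun lemma.

**Lemma 6.** *Let $f$ be nondecreasing on $[u_0,u_1]$ and let $a>0$. The set of $u$ such that $f(u)-f(v)>a(u-v)$ for some $v\in[u_0,u]$ has measure at most $(f(u_1)-f(u_0))/a$.*

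*Proof.* The function $g(u)=\inf_{u_0\le v\le u}\{f(v)+a(u-v)\}$ is nondecreasing and $a$-Lipschitz. It satisfies $g\le f$ and $g(u_0)=f(u_0)$. The set in question is $\{g<f\}$. At each of its points other than $u_1$, the right derivative of $g$ equals $a$. Integrating $g'$ gives the bound. ∎

**Lemma 7.** *For $1<\lambda\le\sqrt\rho$ and $x_0>0$,*

$$\int_{x_0}^{\sqrt\rho\,x_0}\frac{T_{1/\lambda}(x)-T_\lambda(x)}{T(x)}\,\frac{dx}x\le4\log\lambda.$$

*Proof.* Let $D_\xi(x)=U_\xi(\rho x/\lambda)-U_\xi(\rho\lambda x)$. The ratio in the integral is at most $D_A/U_A+D_B/U_B$, with $0/0=0$. Changing variables and cancelling gives

$$\int_{x_0}^{\sqrt\rho\,x_0}D_\xi(x)\frac{dx}x\le2\log\lambda\;U_\xi(\rho x_0/\lambda)\le2\log\lambda\;U_\xi(\sqrt\rho\,x_0).$$

On the interval of integration, $U_\xi(x)\ge U_\xi(\sqrt\rho\,x_0)$. ∎

### Proof of (3)

Fix $\varepsilon,\gamma\in(0,1)$, $\lambda\in(1,\sqrt\rho\,]$ and $r>0$. Take $R$ from Lemma 5, and choose $\kappa\in(1,2]$ with $\kappa^{r+1}<1+\varepsilon$. Let $t=\log Y$ be large, and set

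$$q(u)=Q(e^u),\qquad t_0=\sup\{u\in[0,t]:q(u)\le Rt\}.$$

Define two sets of good levels:

$$\Gamma_1=\{u\in[\sqrt t,t_0):\ q(u)-q(v)\le r(u-v)\text{ for all }v\in[0,u]\},$$

$$\Gamma_2=\{u\in(t_0+\sqrt t,t]:\ \log q(u)-\log q(v)\le\gamma(u-v)\text{ for all }v\in[\log y_*,u]\}.$$

Apply Lemma 6 to $q$ on $[0,u_1]$ with $u_1\uparrow t_0$, and to $\log q$ on $[\log y_*,t]$. This gives

$$|\Gamma_1\cup\Gamma_2|\ge t-2\sqrt t-Rt/r-\gamma^{-1}\log q(t).\tag{19}$$

To each $x=e^u$ with $u\in\Gamma_1\cup\Gamma_2$ we now attach a level $z$ such that, for large $t$,

$$\bar F(z)\le(1+\varepsilon)T_{1/\lambda}(z).\tag{20}$$

All error terms below are uniform because $x\ge e^{\sqrt t}$.

If $u\in\Gamma_1$, then $\bar F(sx)\le s^{-r}\bar F(x)$ for $1/x\le s\le1$. It follows that $\bar F_r(x)\le\bar F(x)/\bar F(1)$. Put $z=x/\kappa$. Then $\bar F(z)\le\kappa^r\bar F(x)$, and Lemma 4 gives (20).

If $u\in\Gamma_2$, take $h$ and $z$ from Lemma 5. The first condition in (16) holds by definition. With $y=y_*$ it gives $Q(x)\le Cx^\gamma$, so $h\ge y_*$. We check the second condition. If $\log h>t_0$, then $Q(h)>Rt$. Otherwise $\log Q(x)=u-\log h-2\log u\ge\sqrt t-2\log t$, and the first condition gives

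$$Q(h)\ge Q(x)^{1-\gamma}t^{-2}\ge Rt.$$

In both cases (16) holds, and Lemma 5 gives (20).

For large $t$, the shift $u-\log z$ is nonincreasing on $\Gamma_1\cup\Gamma_2$. Indeed, it equals $\log\kappa$ on $\Gamma_1$ and $-\log(1-1/(q(u)\sqrt u))$ on $\Gamma_2$. So the map $u\mapsto\log z\in[0,t]$ does not decrease distances, and hence does not decrease outer measure. Therefore (20) holds for a set of values $\log z\in[0,t]$ whose measure is at least the right side of (19).

By Lemma 7, $T_{1/\lambda}-T_\lambda\le\varepsilon T$ on $[1,Y]$ outside a set of logarithmic measure at most $Ct\varepsilon^{-1}\log\lambda$, where $C$ depends only on $b$. By Lemma 2 and (12), $\bar F\ge(1-\varepsilon)T_\lambda$ outside a bounded set. Consequently

$$(1-\varepsilon)^2T\le\bar F\le(1+\varepsilon)^2T$$

on $[1,Y]$, outside a set of logarithmic measure at most

$$\gamma^{-1}\log q(t)+Rt/r+Ct\varepsilon^{-1}\log\lambda+o(t).$$

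Lemma 2 gives $\log q(t)\le\log\log(1/T(Y))+o(1)$. We may assume $\log\log(1/T(Y))\le t$, since otherwise (3) is trivial. Divide by $t$, and then let $r\to\infty$, $\gamma\uparrow1$ and $\lambda\downarrow1$, in this order. This proves (3), with $3\varepsilon$ in place of $\varepsilon$.

### The exceptional set

We may assume $\beta<1$. The sets $\mathcal E_j=\{|\bar F/T-1|>1/j\}$ increase with $j$. By (3), we can choose $Y_j\uparrow\infty$ such that $\mathcal E_j\cap[1,Y]$ has logarithmic measure at most $(\beta+1/j)\log Y$ for all $Y\ge Y_j$. Then $\mathcal E=\bigcup_j(\mathcal E_j\cap[Y_j,Y_{j+1}))$ has the required properties.

### Sharpness

Fix $\beta\in(0,1)$, and put $y_j=e^{j!}$, $\theta_j=y_j^{\beta-1}$ and $x_j=y_{j-1}^\beta y_j^{1-\beta}$. Define

$$\Lambda(y)=\max\{y_{j-1}^\beta,\theta_jy\}\qquad(y_{j-1}\le y\le y_j).$$

This function is continuous and nondecreasing. It satisfies $\Lambda(y)\le y^\beta$ and $\Lambda(y)/\log y\to\infty$, and it equals $\theta_jy$ on $[x_j,y_j]$.

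Let $A$ be Bernoulli. Choose $B$ with $\mathbb EB<1$ and $\bar B(n)=e^{-\Lambda(n)}$ for large integers $n$. Then the right side of (3) has upper limit at most $\beta$.

Let $x\in[3x_j,by_j]$. For $k\ge1$ we have $\Lambda(\rho^kx)\ge\rho\Lambda(x)$, and hence $\Lambda(\rho^kx)\ge\Lambda(x)+(1-b)\Lambda(\rho^kx)$. So $T(x)=O(e^{-\theta_jx})$. On the other hand,

$$\bar F(x)\ge\mathbb P(X\ge2)\sum_{x/3<k\le2x/3}\mathbb P(B=k)\bar B(x-k)\ge C^{-1}\theta_jx\,e^{-\theta_jx}.$$

Since $\theta_jx\ge y_{j-1}^\beta$, we have $\bar F/T\to\infty$ on these intervals. The $j$th interval has logarithmic length $(\beta+o(1))\log y_j$, so their union has upper logarithmic density at least $\beta$. ∎

## 6. Proof of Theorem 2

By (6), $T_\lambda(x)\ge\lambda^{-1}T(\lambda x)$ and $T_{1/\lambda}(x)\le\lambda T(x/\lambda)$ for $1<\lambda<\rho$. So (12) and Lemmas 2 and 4 give, for every $r>0$,

$$\lambda^{-1}T(\lambda x)\lesssim\bar F(x)\le(\lambda+o(1))T(x/\lambda)+o(\bar F_r(x)).\tag{21}$$

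This holds first for $\lambda>1$ close to one, and then for all $\lambda>1$ because $T$ is equivalent to a nonincreasing function.

Suppose $\bar F\in\mathcal D$. Then $\bar F_r=O(\bar F)$ for some $r$. So (21) gives (4), hence $T\asymp\bar F$ and $T\in\mathcal D$.

Suppose $T\in\mathcal D$. For some $r$ we have $T(sx)\le Cs^{-r}T(x)$ whenever $1\le sx\le x$. Put

$$K(x)=\max\Big\{1,\sup_{1\le y\le x}\bar F(y)/T(y)\Big\}<\infty.$$

Then $\bar F_r(x)\le CK(x)T(x)$. By (21), there is $x_0$ such that $\bar F(x)/T(x)\le C+K(x)/2$ for $x\ge x_0$. Thus $K(x)\le\max\{K(x_0),C+K(x)/2\}$, and $K$ is bounded. Now (21) gives (4), hence $\bar F\asymp T$ and $\bar F\in\mathcal D$.

Finally, $\mathcal{IRV}\subset\mathcal D$. If either function is in $\mathcal{IRV}$, letting $\lambda\downarrow1$ in (4) gives $\bar F\sim T$. Regularly varying tails of any index $-\alpha\le0$ belong to $\mathcal{IRV}$. ∎

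## 7. Proof of Theorem 3

We use three published facts. For the first two see [11] and [5, Chapter 3]. The third is [3, Theorem 2].

- **(S1)** An integrable tail $G$ is in $\mathcal S^*$ if and only if it is long-tailed and $\lim_{d\to\infty}\limsup_{x\to\infty}G(x)^{-1}\int_d^{x/2}G(y)G(x-y)\,dy=0$. In particular, a long-tailed $G'\asymp G\in\mathcal S^*$ is in $\mathcal S^*$.
- **(S2)** A sum of $n$ i.i.d. nonnegative variables with tail $G\in\mathcal S^*$ has tail asymptotic to $nG$.
- **(S3)** For i.i.d. variables with negative mean and tail $G\in\mathcal S^*$, there is $C$ such that the sum of $n$ of them exceeds $x$ with probability at most $CnG(x)$, for all $n$ and $x$.

Since $\mu(x)\uparrow\mu$, we may replace $\mu(x)$ by $\mu$ in $T$, $T_\lambda$ and $W$. Thus $T(x)=\sum_kH(\rho^kx)$, and $W$ is the right side of (5). By (12), $W\asymp T$.

In Steps 1–4, $G$ is either $\bar F$ or $\min(1,T)$, and we assume $G\in\mathcal S^*$.

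**Step 1: comparison with $G$.** In both cases $\bar A+\bar B\le C_1G$ on $[0,\infty)$ for some $C_1$, and $T=O(G)$. Moreover,

$$\mathbb P(A=k)+\mathbb P(B=k)=o(G(k)).\tag{22}$$

If $G=\min(1,T)$, this follows from $H(k-1)-H(k)\le T(k-1)-T(k)$ and long-tailedness. If $G=\bar F$, then $\mathbb P(X=k)=o(G(k))$. Choose $j\geq0$ and $n\ge1$ with $\mathbb P(A=j)\mathbb P(X=n)>0$, and note that $\mathbb P(B=0)>0$. Then (22) follows from

$$\mathbb P(X=k)\ge\mathbb P(X=n)\mathbb P(B=0)^n\,\mathbb P(A=k),$$

$$\mathbb P(X=k+j)\ge\mathbb P(X=n)\mathbb P(A=j)\mathbb P(B=0)^{n-1}\,\mathbb P(B=k).$$

**Step 2: a fixed number $n$ of parents.** We claim that

$$\mathbb P(M_n\le u<V_n)=o(G(u))\qquad(u\to\infty).\tag{23}$$

Dominate the summands by i.i.d. copies of a variable $\xi'$ with tail $\min(1,C_1G)$. By (S2), the probability that $V_n>u$ and at least two summands exceed $d$ is at most

$$(n+1)C_1\big(1-\mathbb P(\xi'\le d)^n+o(1)\big)G(u).$$

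If at most one summand exceeds $d$, then the event in (23) forces $u-nd<M_n\le u$. By (22), this has probability $o(G(u))$. Letting $d\to\infty$ proves (23).

Fix $\varepsilon>0$. By Lemma 1(i), there is $L$ such that $w_x(V_n)\le(1+\varepsilon)w_x(M_n)$ on $\{M_n>Lx\}$ for large $x$. On $\{M_n\le Lx\}$,

$$w_x(V_n)-w_x(M_n)=\sum_{x-1<u<(n+1)Lx}\big(w_x(u+1)-w_x(u)\big)\mathbf 1\{M_n\le u<V_n\},$$

where $u$ runs over integers. The weights are nonnegative and have bounded sum, so by (23) the expectation is $o(G(x))$. Since $w_x(M_n)\le\sum_iw_x(\xi_i)$ and $W=O(G)$, we conclude that

$$\mathbb Ew_x(V_n)\le\mathbb Ew_x(A)+n\,\mathbb Ew_x(B)+o(G(x)).\tag{24}$$

**Step 3: many parents.** This step adapts an estimate from the proof of [3, Theorem 1]. Fix $b<c<c'<1$. Let $B'\ge0$ have tail $\max\{\bar B,\min(\delta,C_1G)\}$, with $\delta\in(0,1)$ so small that $\mathbb EB'<c$. This tail is eventually $C_1G$, and it dominates both $\bar B$ and $\delta\bar A$. Applying (S3) to copies of $B'-c$ gives, for $1\le n\le x$,

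$$\mathbb P(V_n>x)\le\delta^{-1}\mathbb P(B'_0+\dots+B'_n>x)\le CnG(x-cn)\le C\int_{cn}^{c'n}G(x-y)\,dy.$$

Put $K(x)=\max\{1,\sup_{0\le y\le x}\bar F(y)/G(y)\}$. By (14) and (S1), there are numbers $\varepsilon_d\to0$ such that, for each $d\ge1$ and all large $x$,

$$\mathbb E[w_x(V_X);d<X\le x]\le C\int_{cd}^{c'x}\bar F(y)G(x-y)\,dy+CG(x)\,\mathbb E[X;X>d]\le\varepsilon_dK(x)G(x).\tag{25}$$

Here $\mathbb EX\le\mu<\infty$ by Lemma 2. Combining (9), (24) and (25), we get

$$\bar F(x)\le W(x)+o(G(x))+\varepsilon_dK(x)G(x).$$

Choosing $\varepsilon_d\le1/2$ shows, as in Section 6, that $K$ is bounded. Letting $d\to\infty$ then gives $\bar F\le W+o(G)$. For either choice of $G$, this and Lemma 2 imply $\bar F\sim W\asymp T$. This proves (5).

**Step 4: the equivalence.** By (S1), it remains to show that both $T$ and $\bar F$ are long-tailed. We have

$$T(x)-T(x+1)=\sum_{k\ge0}\big[H(\rho^kx)-H(\rho^k(x+1))\big].$$

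By (22), each fixed term is $o(T(x))$. For large $x$ the intervals $(\rho^kx,\rho^k(x+1)]$ are disjoint. So the terms with $k\ge J$ add up to at most $H(\rho^Jx)\le T(x)/J$. Hence $T\in\mathcal L$.

For integer $x$, split $\mathbb P(X=x+1)=\mathbb P(V_X=x+1)$ according to the number $X$ of parents.

- The part $X\le d$ is $o(G(x))$, by (22) and (23).
- The part $d<X\le x$ is at most $C\varepsilon_dG(x)$, by (25).
- The part $X>x$ is $o(\bar F(x))$. Indeed, $B$ is nondegenerate, so $\sup_j\mathbb P(B_1+\dots+B_n=j)\to0$.

Hence $\bar F\in\mathcal L$.

**Step 5: $H\in\mathcal S^*$ implies $T\in\mathcal S^*$.** The function $T$ is integrable. It is long-tailed by the argument in Step 4, because $H\in\mathcal L$ and $H\le T$. Choose $j$ with $\rho^j\ge2$. For $0<y\le x/2$,

$$T(x-y)\le T(x)+jH(x-y),\qquad T(y)\le T(x)+(j+1)\sum_{k:\,\rho^ky\le x/2}H(\rho^ky).$$

For the second bound, note that at most $j$ of the points $\rho^ky$ lie in $(x/2,x)$, and each contributes at most $H(y)$. Substituting $u=\rho^ky$ and using $H(x-y)\le H(x-u)$, we obtain

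$$\int_d^{x/2}T(y)T(x-y)\,dy\le T(x)\Big[\int_d^\infty T+jxH(x/2)\Big]+\frac{j(j+1)}{1-b}\int_d^{x/2}H(u)H(x-u)\,du.$$

Since $xH(x/2)\to0$ and $H\le T$, (S1) gives $T\in\mathcal S^*$.

**Step 6: explicit forms.** In case (a), $T_\lambda\sim H$ for all $\lambda\in(1/\rho,\rho)$. So (12) gives $W\sim H$.

In case (b), the $k$th generation of descendants of one individual has mean $b^k$ and variance $b^k\sigma_k^2$. Fix $k\ge1$ and $L$. The central limit theorem gives, uniformly in $x<y\le Lx$,

$$\mathbb P_y(X_k>x)=\Phi\Big(\frac{b^ky-x}{\sigma_k\sqrt{b^ky}}\Big)+o(1)=\Phi\Big(\frac{b^ky-x}{\sigma_k\sqrt x}\Big)+o(1),$$

where $\Phi$ is the standard normal distribution function. Let

$$\tilde w_x(y)=\sum_{k\ge0}\mathbb P\big(\rho^k(x+\sigma_k\sqrt x\,\zeta)<y,\ |\zeta|\le\log x\big).$$

The $\sigma_k$ are bounded and $\sigma_0=0$, so $\tilde w_x$ vanishes on $[0,x]$ for large $x$. We have $\tilde w_x(y)\sim w_x(y)$ uniformly in $y>x$: use Lemma 1(ii) for bounded $y/x$, and Lemma 1(i) when $y/x\to\infty$. Substituting $\tilde w_x$ in (5) proves (b). ∎

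## 8. The questions of Foss and Miyazawa

**Formula (2) can fail in $\mathcal L\cap\mathcal D$ with finite means.** Let $B$ be Bernoulli with parameter $1/2$. Define $\bar A$ on the integers as follows. Put $\bar A(0)=1/4$. For $j\ge1$, let $\bar A=4^{-j}$ on $[2^{j-1}+j-1,\,2^j]$, and interpolate linearly on $[2^j,\,2^j+j]$.

Then $\bar A\in\mathcal L$ and $\bar A(x)\asymp x^{-2}$, so $\bar A\in\mathcal D\cap\mathcal S^*$. The right side of (2) is $T$, and $T(2^j)=\frac43\,4^{-j}$. The interpolation intervals are short compared with $\sqrt x$, so Theorem 3(b) gives

$$\bar F(2^j)\sim4^{-j}+\sum_{k\ge1}\frac{4^{-j-k}+4^{-j-k-1}}2=\frac{29}{24}\,4^{-j}.$$

Thus $\bar F/T\to29/32$ along $x=2^j$. The same formula gives $\bar F/T\to1$ along $x=3\cdot2^j$. This also shows that the exceptional set in Theorem 1 cannot be omitted when $\beta=0$.

**Formula (2) can have the wrong order for regularly varying tails.** Let

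$$\bar A(x)\sim\frac{(\log x)^{-3/2}+\sin^2(\log\log x)}x,\qquad\bar B(x)\sim\frac1{x\log^2x},\qquad\mathbb EB<1.$$

The first numerator is slowly varying, since its logarithmic derivative with respect to $u=\log x$ is $O(u^{-1/4})$. Here $\bar B=o(\bar A)$, so (2) would give $\bar F\sim\bar A/(1-b)$. But $\mu(x)\asymp\log x$ is slowly varying, and Theorem 2 gives

$$\bar F(x)\sim\frac{\bar A(x)+\mu(x)\bar B(x)}{1-b}.$$

At the zeros of $\sin(\log\log x)$, therefore, $\bar F(x)/\bar A(x)\asymp\sqrt{\log x}\to\infty$.

**The boundary conjecture holds.** Write $X=\sum_{n\ge0}Y_n$, where the independent variables $Y_n$ count the descendants of the immigrants who arrived $n$ generations ago. For $\bar A(x)\sim1/x$ and $\bar B(x)\sim x^{-1}(\log x)^{-1-\varepsilon}$, it is conjectured in [6, Section 5 of the arXiv version] that $\bar F(x)\sim\sum_n\mathbb P(Y_n>x)$.

Theorem 2 gives $x\bar F(x)\to1/(1-b)$. By independence, $\sum_n\mathbb P(Y_n>x)\le-\log(1-\bar F(x))\sim\bar F(x)$. The law of large numbers and Fatou's lemma give $\liminf_{x\to\infty}x\sum_n\mathbb P(Y_n>x)\ge\sum_nb^n=1/(1-b)$. Together these prove the conjecture.
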